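# Skyrmions under Coulomb repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Skyrme model of atomic nuclei with the electrostatic self-energy of the baryon density included. We prove that for every Coulomb coupling $\alpha>0$, with or without a pion mass, the energy has a minimizer in only finitely many topological degrees. For massive pions and $\alpha\le 1$, the degree of a minimizer is at most $C/\alpha$, which is the scaling predicted by the liquid drop model. For massive pions we also show that the least energy in each degree is a sum of energies of minimizers, and that the energy per baryon is minimized by a Skyrmion of finite degree. No symmetry or regularity is assumed. The proofs rest on a way of closing off a Skyrme field along a plane at a cost that is linear in the energy on that plane. We derive it from the bound on the Nagata dimension of planar metrics.

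## 1 Introduction

In the Skyrme model [20], a nucleus is a map from $\mathbb R^3$ to $\mathbb S^3$ of least energy in its topological class, and the degree of the map is the baryon number. The energy consists of the Dirichlet integral, the squared $L^2$ norm of the $2\times2$ minors of the gradient and, possibly, a pion mass term. The minimizers are called Skyrmions. See [19] for the physical background.

The variational theory goes back to Esteban [2], Esteban and Müller [3], and Lin and Yang [14]. These works give minimizers of degree $\pm1$ and reduce existence in other degrees to strict binding inequalities. Numerical computations and the analysis of long range forces [18] suggest that Skyrmions of every degree exist. Real nuclei, however, cannot be arbitrarily large, because electrostatic repulsion breaks them apart.

For nuclei of isospin zero, the electric charge density in the Skyrme model is one half of the baryon density. Ma, Halcrow and Zhang [17] evaluated the Coulomb energy on numerically computed Skyrmions. Gudnason and Speight [7] made it part of the functional and minimized the full energy numerically, for degrees up to 40. This raises the question of whether the Coulomb term ends the sequence of Skyrmions. To our knowledge, no upper bound on the degree of a minimizer was known for any value of the coupling.

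The corresponding question has been settled for models without topology. Nonexistence of large minimizers in the liquid drop model is due to Knüpfer and Muratov [10] and to Lu and Otto [16], who also treated a Thomas–Fermi–Dirac–von Weizsäcker model. Frank, Killip and Nam [4] found a short proof by averaging over cutting planes. Decompositions into minimizers, and drops of least energy per unit mass, were obtained in [11] and [5]. In these models a configuration can be cut in two by multiplying it by a cutoff function. This is not possible for a sphere-valued map. Moreover, the charge density is now a Jacobian, which has no sign and is changed by the cut.

Here we prove that the Skyrme model with Coulomb repulsion has minimizers in only finitely many degrees. For massive pions we also describe the least energy in the remaining degrees.

### 1.1 Informal discussion of the results

To cut a field along a plane, one has to contract its trace $v:\mathbb R^2\to\mathbb S^3$ to the vacuum. The usual method of Hardt, Kinderlehrer and Lin [8] interpolates in $\mathbb R^4$ and projects back to the sphere from a generic point. It fails for the Skyrme energy, since $|y|^{-4}$ is not locally integrable in $\mathbb R^4$. Smoothing $v$ first does not help. The energy controls the minors of $\nabla v$ but not $|\nabla v|^4$, and smoothing can create large minors where there were none.

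We therefore work in the metric that $v$ induces on the plane. A map that is Lipschitz for this metric has its gradient and its minors bounded by those of $v$. By a theorem of Jørgensen and Lang [9], which builds on work of Fujiwara and Papasoglu [6], every such metric has uniformly controlled covers of multiplicity three. A subordinate partition of unity moves $v$ into a fixed finite union of triangles, which can be contracted in $\mathbb S^3$. The use of such covers to extend Lipschitz maps is due to Lang and Schlichenmaier [12].

We then average over cutting planes as in [4]. For a field of degree $k$, the integrated Coulomb interaction across the planes is of order $\alpha k^2$, whatever the sign of the density. For massive pions the integrated cost of the cuts is of order $k$. For massless pions the cost also involves the $L^2$ distance to the vacuum, which the energy does not control. We estimate this distance using the conservation of the axial current and a comparison on the length scale $k$.

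### 1.2 Outline of the paper

Section 2 defines the energy and states the results. Section 3 contains the cutting construction. Nonexistence in large degrees is proved in section 4, and existence in section 5. Section 6 estimates the energy per baryon.

## 2 Main results

### 2.1 Definition of the energy

We regard $\mathbb S^3\subset\mathbb R^4$ as the unit quaternions, write $u=(u_0,u_1,u_2,u_3)$, and denote the vacuum by $\mathbf 1=(1,0,0,0)$. For a pion mass $m\ge0$ let

$$
\mathcal E_0(u):=\int_{\mathbb R^3}\big(W(\nabla u)+m^2|u-\mathbf 1|^2\big)\,dx,\qquad W(\nabla u):=|\nabla u|^2+|\nabla u\wedge\nabla u|^2,
$$

where $|\nabla u\wedge\nabla u|^2:=\sum_{i<j}|\partial_iu\wedge\partial_ju|^2$. The admissible class is

$$
\mathcal A:=\{u\in H^1_{\rm loc}(\mathbb R^3;\mathbb S^3):\ u-\mathbf 1\in L^6,\ \mathcal E_0(u)<\infty\}.
$$

The baryon density and the degree are

$$
\rho_u:=\frac1{2\pi^2}\det(u,\partial_1u,\partial_2u,\partial_3u),\qquad \deg u:=\int_{\mathbb R^3}\rho_u\,dx .
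$$

By [3], $\deg u$ is an integer for every $u\in\mathcal A$. The arithmetic-geometric mean inequality for the singular values of $\nabla u$ gives

$$
W(\nabla u)\ge12\pi^2|\rho_u|,\qquad W(\nabla u)\ge3\,|2\pi^2\rho_u|^{4/3}. \tag{2.1}
$$

The Coulomb form

$$
D(f,g):=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy
$$

is nonnegative definite. The Hardy–Littlewood–Sobolev inequality [13] and (2.1) yield

$$
|D(f,g)|\le C\|f\|_{6/5}\|g\|_{6/5},\qquad \|\rho_u\|_{6/5}\le C\,\mathcal E_0(u)^{5/6}. \tag{2.2}
$$

For $\alpha\ge0$ and $k\in\mathbb Z$ we set

$$
\mathcal E_\alpha(u):=\mathcal E_0(u)+\alpha D(\rho_u,\rho_u),\qquad I_\alpha(k):=\inf\{\mathcal E_\alpha(u):u\in\mathcal A,\ \deg u=k\}.
$$

Up to the choice of units, $\mathcal E_\alpha$ is the functional of [7].

### 2.2 Statement of the results

Our main result is that any amount of Coulomb repulsion leaves only finitely many degrees with a minimizer.

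**Theorem 2.1.** *Let $m\ge0$ and $\alpha>0$. Then $I_\alpha(k)$ is attained for only finitely many $k\in\mathbb Z$. If $m>0$, there is $C_m>0$ depending only on $m$ such that $I_\alpha(k)$ is not attained whenever $0<\alpha\le1$ and $|k|>C_m/\alpha$.*

For massive pions, these finitely many degrees determine the least energy in all the others.

**Theorem 2.2.** *Let $m>0$ and $\alpha>0$.*

1. *For every $k\neq0$ there are nonzero integers $k_1,\dots,k_N$ such that each $I_\alpha(k_i)$ is attained and*
$$k=\sum_{i=1}^Nk_i,\qquad I_\alpha(k)=\sum_{i=1}^NI_\alpha(k_i).$$
2. *There is $u_*\in\mathcal A$ of degree $k_*\ge1$ that minimizes $\mathcal E_\alpha(u)/|\deg u|$ among all $u\in\mathcal A$ of nonzero degree.*
3. *If $m^2+\alpha\le28$, then $I_\alpha(\pm1)$ is attained.*

Let $\mu_\alpha:=\inf_{k\ge1}I_\alpha(k)/k$ be the least energy per baryon. The next bounds have the form of the volume and surface terms in the Bethe–Weizsäcker mass formula.

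**Theorem 2.3.** *Let $m>0$. There is $C_m>0$ such that for all $k\ge1$ and $0<\alpha\le1$,*

$$
\mu_0k\le I_0(k)\le\mu_0k+C_mk^{2/3},\qquad \mu_0\le\mu_\alpha\le\mu_0+C_m\alpha^{1/3}.
$$

All three results depend on the following extension theorem, which requires no smallness of $v$.

**Theorem 2.4.** *There is a universal constant $C$ with the following property. For every $v\in H^1_{\rm loc}(\mathbb R^2;\mathbb S^3)$ there is $w\in H^1_{\rm loc}(\mathbb R^2\times[0,1];\mathbb S^3)$ with traces $w(\cdot,0)=v$ and $w(\cdot,1)=\mathbf 1$ such that, for almost every $(y,s)$ and all $\xi\in\mathbb R^2$,*

$$
|\nabla_yw(y,s)\,\xi|\le C|\nabla v(y)\,\xi|,\qquad |\partial_sw(y,s)|+|w(y,s)-\mathbf 1|\le C|v(y)-\mathbf 1|. \tag{2.3}
$$

*In particular, $|\partial_1w\wedge\partial_2w|\le C^2|\partial_1v\wedge\partial_2v|$.*

### 2.3 A note on sharpness

We do not prove a lower bound matching the threshold $C_m/\alpha$. Such a bound would follow from positivity of the surface energy. Indeed, if $I_0(k)\ge\mu_0k+ck^{2/3}$ for some $c>0$ and all $k\ge 1$, then Theorem 2.3 gives $ck_*^{-1/3}\le C_m\alpha^{1/3}$, so that $k_*$ is of order $1/\alpha$. For $m=0$ our proof uses compactness and gives no explicit threshold.

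### Notation and presentation

The letter $C$ denotes a positive constant, which is universal unless a dependence is indicated. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^3)$. For $u\in\mathcal A$ and $t\in\mathbb R$ we put

$$
F(t):=\int_{\{x_3=t\}}W(\nabla u),\qquad G(t):=\int_{\{x_3=t\}}|u-\mathbf 1|^2,\qquad \rho_t^\pm:=\rho_u\,\chi_{\{\pm(x_3-t)>0\}}.
$$

In each part below, the statements come first and their proofs follow.

## 3 Cutting along a plane

### 3.1 The extension theorem

A metric space has *Nagata dimension at most two with constant $c$* if, for every $r>0$, it has a cover by sets of diameter at most $cr$ such that every set of diameter at most $r$ meets at most three members. Jørgensen and Lang [9] proved that every geodesic metric space admitting a continuous injection into $\mathbb R^2$ has this property for some $c$. We need the constant to be uniform.

**Lemma 3.1.** *There is a universal $c$ such that every closed square, equipped with the length metric of any smooth Riemannian metric, has Nagata dimension at most two with constant $c$.*

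This allows us to move a Sobolev map into a fixed two-dimensional set.

**Lemma 3.2.** *There are a universal constant $L$ and a finite set $P\subset\mathbb R^4$ containing $\mathbf 1$ with the following property. Let $\mathcal T$ be the union of the convex hulls of all triples of points of $P$. For every $v\in H^1_{\rm loc}(\mathbb R^2;\mathbb S^3)$ there is $z\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^4)$ such that, almost everywhere and for all $\xi\in\mathbb R^2$,*

$$
z\in\mathcal T,\qquad |z-v|\le\tfrac12,\qquad |z-\mathbf 1|\le4|v-\mathbf 1|,\qquad |\nabla z\,\xi|\le L|\nabla v\,\xi|. \tag{3.1}
$$

*Proof of Lemma 3.1.* Suppose that for each $j\in\mathbb N$ there is such a square $X_j$ for which the constant $j$ fails. Attach $X_j$ by one corner to the point $j$ of the half-line $[0,\infty)$. The resulting space is geodesic, contains every $X_j$ isometrically, and injects continuously into the plane. By [9], it has Nagata dimension at most two with some constant $c$. Restricting the covers to $X_j$ with $j\ge c$ gives a contradiction. ∎

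*Proof of Lemma 3.2.* Put $\delta:=1/6$ and $r:=\delta/(c+1)$. Let $P$ be a finite $\delta$-dense subset of the closed unit ball of $\mathbb R^4$ that contains $\mathbf 1$.

*Step 1: Smooth maps.* Let $v_j$ be mollifications of $v$, so that $|v_j|\le1$ and $v_j\to v$ in $H^1_{\rm loc}$. Equip $X:=[-j,j]^2$ with the length metric $d$ of the Riemannian metric $|\nabla v_j\,\xi|^2+j^{-2}|\xi|^2$. Then $v_j$ is 1-Lipschitz for $d$.

Let $(U_i)$ be a cover by nonempty sets given by Lemma 3.1 at scale $r$. It is finite because $X$ is compact. Define

$$
\psi_i:=\big(\tfrac r2-d(\cdot,U_i)\big)_+,\qquad \varphi_i:=\psi_i\Big/\sum_l\psi_l .
$$

At each point at most three of the $\psi_i$ are nonzero, and their sum is at least $r/2$. Hence

$$
\sum_i|\varphi_i(y)-\varphi_i(y')|\le\frac4r\sum_i|\psi_i(y)-\psi_i(y')|\le\frac{24}r\,d(y,y'). \tag{3.2}
$$

Choose $y_i\in U_i$. If $|v_j(y_i)-\mathbf 1|\le2\delta$, let $p_i:=\mathbf 1$. Otherwise let $p_i\in P$ be within $\delta$ of $v_j(y_i)$. The map $z_j:=\sum_i\varphi_ip_i$ takes values in $\mathcal T$.

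If $\varphi_i(y)>0$, then $|v_j(y)-v_j(y_i)|\le d(y,y_i)\le\delta$. It follows that $|z_j-v_j|\le3\delta=1/2$ everywhere, and that $z_j=\mathbf 1$ wherever $|v_j-\mathbf 1|\le\delta$. These two facts imply $|z_j-\mathbf 1|\le4|v_j-\mathbf 1|$. By (3.2), with $L:=24/r$, we also have

$$
|\nabla z_j\,\xi|\le L\big(|\nabla v_j\,\xi|+|\xi|/j\big)\quad\text{a.e. in }X. \tag{3.3}
$$

*Step 2: Passage to the limit.* By (3.3), a subsequence of $z_j$ converges to some $z$ weakly in $H^1_{\rm loc}$ and almost everywhere. The first three properties in (3.1) pass to the limit. For fixed $\xi$, the right-hand side of (3.3) converges strongly in $L^2_{\rm loc}$. Weak lower semicontinuity on every ball therefore gives $|\nabla z\,\xi|\le L|\nabla v\,\xi|$ almost everywhere. We apply this to a countable dense set of vectors $\xi$. ∎

*Proof of Theorem 2.4.* The set $\mathcal T$ lies in a finite union of linear hyperplanes of $\mathbb R^4$. Fix $q\in\mathbb S^3$ outside this union. Let $\sigma$ be the stereographic projection from $q$, and let $\Pi(a):=a/|a|$. On the compact set

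$$
K:=\{(a,b)\in\mathbb S^3\times\mathcal T:|a-b|\le\tfrac12\}
$$

define

$$
H(a,b,s):=\begin{cases}\Pi\big((1-2s)a+2sb\big),&0\le s\le\frac12,\\[2pt] \sigma^{-1}\big((2-2s)\,\sigma(\Pi b)+(2s-1)\,\sigma(\mathbf 1)\big),&\frac12\le s\le1.\end{cases}
$$

The two expressions agree at $s=1/2$, and each is smooth near the compact set on which it is used. Since $H(\mathbf 1,\mathbf 1,s)=\mathbf 1$, we have

$$
|H-\mathbf 1|+|\partial_sH|\le C(|a-\mathbf 1|+|b-\mathbf 1|).
$$

With $z$ from Lemma 3.2, the map $w(y,s):=H(v(y),z(y),s)$ has the required traces, and (2.3) follows from the chain rule and (3.1).

The first inequality in (2.3) bounds the Gram matrix of $(\partial_1w,\partial_2w)$ by $C^2$ times that of $(\partial_1v,\partial_2v)$. Taking determinants proves the last assertion. ∎

### 3.2 Splitting and subadditivity

We close both halves of a field with the same cap, so that the charges of the two caps cancel.

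**Proposition 3.3.** *Let $u\in\mathcal A$ with $u-\mathbf 1\in L^2$, and let $\ell\ge1$. For almost every $t$ there are $u^\pm\in\mathcal A$ that equal $u$ on $\{\pm(x_3-t)>0\}$, equal $\mathbf 1$ on $\{\pm(x_3-t)<-\ell\}$, and satisfy*

$$\deg u^++\deg u^-=\deg u.$$

*The densities $\tau^\pm:=\rho_{u^\pm}-\rho_t^\pm$ vanish outside $\{|x_3-t|\le\ell\}$ and obey*

$$
\|\tau^\pm\|_1\le CF(t),\qquad \|\tau^\pm\|_2^2\le CF(t)/\ell,\qquad \|\tau^\pm\|_{6/5}\le CF(t)^{5/6}. \tag{3.4}
$$

*Moreover,*

$$
\begin{aligned}
\mathcal E_\alpha(u^+)+\mathcal E_\alpha(u^-)\le{}&\mathcal E_\alpha(u)-2\alpha D(\rho_t^+,\rho_t^-)+C\ell F(t)+C(\ell^{-1}+m^2\ell)\,G(t)\\
&+\alpha\sum_\pm\big(2D(\rho_t^\pm,\tau^\pm)+D(\tau^\pm,\tau^\pm)\big).
\end{aligned} \tag{3.5}
$$

The basic properties of the least energy follow from this.

**Lemma 3.4.** *Let $m,\alpha\ge0$ and $A:=240+4m^2+4\alpha$. For all $k,l\in\mathbb Z$,*

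$$
I_\alpha(-k)=I_\alpha(k),\qquad I_\alpha(k+l)\le I_\alpha(k)+I_\alpha(l),\qquad 12\pi^2|k|\le I_\alpha(k)\le A|k|.
$$

*Proof of Proposition 3.3.* For almost every $t$, the slice $v:=u(\cdot,t)$ lies in $H^1_{\rm loc}$, is the trace of $u$ from both sides, and has $F(t)+G(t)<\infty$. Let $w$ be given by Theorem 2.4. On the slab $\{-\ell<\pm(x_3-t)<0\}$ set

$$u^\pm(y,x_3):=w(y,|x_3-t|/\ell).$$

By Theorem 2.4, the density of $\mathcal E_0(u^\pm)$ on this slab is at most

$$
C\big(|\nabla v|^2+|\partial_1v\wedge\partial_2v|^2\big)+C(\ell^{-2}+m^2)|v-\mathbf 1|^2,
$$

and $|\tau^\pm|\le C\ell^{-1}|\partial_1v\wedge\partial_2v|$. Hence $u^\pm\in\mathcal A$, and the first two bounds in (3.4) hold. The third follows by interpolation.

The two caps are mirror images of each other, so $\int\tau^++\int\tau^-=0$ and the degrees add up. Finally, (3.5) follows by expanding $D$ at $\rho_u=\rho_t^++\rho_t^-$ and at $\rho_{u^\pm}=\rho_t^\pm+\tau^\pm$. ∎

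*Proof of Lemma 3.4.* The symmetry follows by reflecting $\mathbb R^3$, and the lower bound follows from (2.1).

*Step 1: Subadditivity.* We first show that maps with $u-\mathbf 1\in L^2$ suffice in the definition of $I_\alpha$. This is automatic if $m>0$.

For $m=0$, let $\Psi_\varepsilon:\mathbb S^3\to\mathbb S^3$ replace the polar angle $\theta$ about $\mathbf 1$ by $\pi(\theta-\varepsilon)_+/(\pi-\varepsilon)$. For small $\varepsilon$ these maps are uniformly Lipschitz, and they tend to the identity in $C^1_{\rm loc}(\mathbb S^3\setminus\{\mathbf 1\})$. The map $\Psi_\varepsilon\circ u$ equals $\mathbf 1$ outside a set of finite measure. Since $\nabla u=0$ almost everywhere on $\{u=\mathbf 1\}$, dominated convergence shows that $\mathcal E_0(\Psi_\varepsilon\circ u)\to\mathcal E_0(u)$ and that the baryon densities converge in $L^1\cap L^{4/3}$. Thus $\mathcal E_\alpha$ converges, and the degree is unchanged for small $\varepsilon$.

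Next let $u-\mathbf 1\in L^2$. Apply Proposition 3.3 with $\ell=1$ at levels $t_j\to\infty$ such that $F(t_j)+G(t_j)\to0$. The resulting maps $u^-$ approximate $u$ in the same sense. So competitors may be taken equal to $\mathbf 1$ on an upper half-space or, by symmetry, on a lower one.

Take a competitor of degree $k$ of the first kind and one of degree $l$ of the second kind. Translate the latter far upwards and join the two. The degrees and the energies $\mathcal E_0$ add. The Coulomb cross term tends to zero, because translates converge weakly to zero in $L^{6/5}$. This proves subadditivity.

*Step 2: A competitor of degree one.* With $r=|x|$, let $u=(-\cos\pi r,\ \frac xr\sin\pi r)$ for $r\le1$ and $u=\mathbf 1$ for $r>1$. Then $|\deg u|=1$. Using $\sin\pi r\le\pi r$, we find

$$
\int W(\nabla u)=4\pi\int_0^1\Big(\pi^2r^2+2(1+\pi^2)\sin^2\pi r+\frac{\sin^4\pi r}{r^2}\Big)dr\le4\pi\Big(1+\frac{11\pi^2}6\Big)<240.
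$$

Also $\int|u-\mathbf 1|^2=8\pi(\frac13-\frac2{\pi^2})<4$. The modulus $Q(r)$ of the charge in $B_r$ is $r-\frac{\sin2\pi r}{2\pi}$ for $r\le1$, so $Q(r)\le\min\{2r,1\}$ for all $r$. Therefore

$$D(\rho_u,\rho_u)=\int_0^\infty Q(r)^2r^{-2}\,dr\le4.$$

Hence $I_\alpha(1)\le A$, and the upper bound follows by subadditivity. ∎

## 4 Nonexistence in large degrees

### 4.1 The fission inequality

The next estimate compares the Coulomb energy released by a cut with the cost of the cut. It proves Theorem 2.1 for massive pions.

**Proposition 4.1.** *For every $A>0$ there is $k_0=k_0(A)$ with the following property. Let $m\ge0$ and $\alpha>0$. Suppose that $u$ attains $I_\alpha(k)$ for some $k\ge k_0$, with $\mathcal E_0(u)\le Ak$ and $u-\mathbf 1\in L^2$. Then for all $\ell\in[1,k]$,*

$$
\alpha k^2\le C\ell Ak+C(\ell^{-1}+m^2\ell)\,\|u-\mathbf 1\|_2^2. \tag{4.1}
$$

*Proof of Proposition 4.1.* Write $\rho=\rho_u$, and let $C_A$ denote constants depending only on $A$.

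*Step 1: Choice of a direction.* For a unit vector $\omega$, the mean of $(\omega\cdot\nu)_+$ over $\nu\in\mathbb S^2$ is $1/4$. Hence the mean over $\nu$ of

$$
\iint\rho(x)\rho(y)\,\frac{((x-y)\cdot\nu)_+}{|x-y|}\,dx\,dy
$$

is $k^2/4$. After a rotation, we may assume that this integral is at least $k^2/4$ for $\nu=(0,0,1)$. Since $\rho\in L^1$, Fubini's theorem gives

$$
\int_{\mathbb R}D(\rho_t^+,\rho_t^-)\,dt\ge\frac{k^2}4. \tag{4.2}
$$

*Step 2: Planes with large energy.* Let $\Lambda\ge1$ and $\mathcal G:=\{t:F(t)\le\Lambda k^{2/3}\}$. The complement of $\mathcal G$ has measure at most $Ak^{1/3}/\Lambda$. By (2.2), $|D(\rho_t^+,\rho_t^-)|\le C_Ak^{5/3}$ for all $t$. Thus

$$
\int_{\mathcal G}D(\rho_t^+,\rho_t^-)\,dt\ge\frac{k^2}4-\frac{C_Ak^2}\Lambda. \tag{4.3}
$$

*Step 3: The charges of the caps.* For almost every $t\in\mathcal G$, let $u^\pm$ and $\tau^\pm$ be given by Proposition 3.3. By (2.2) and (3.4),

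$$
D(\tau^\pm,\tau^\pm)\le CF(t)^{5/3}\le C\Lambda^{2/3}k^{4/9}F(t).
$$

For the mixed term, split the Coulomb kernel at $|x-y|=\Lambda$. The far part is bounded by $1/\Lambda$, and the near part has $L^2$ norm $(4\pi\Lambda)^{1/2}$. Using (3.4) and the support of $\tau^\pm$, we get

$$
|D(\rho_t^\pm,\tau^\pm)|\le\frac{C_Ak}\Lambda F(t)+C\Lambda k^{1/3}\ell^{-1/2}\int_{\{|x_3-t|\le\Lambda+\ell\}}|\rho|\,dx .
$$

The integral over $t\in\mathbb R$ of the last factor is $2(\Lambda+\ell)\|\rho\|_1\le C_A\Lambda\ell k$. Since $\ell\le k$, the sum over $\pm$ in (3.5) is therefore bounded on $\mathcal G$ by a function of $t$ whose integral is at most

$$
C_A\big(\Lambda^{-1}k^2+\Lambda^2k^{11/6}\big). \tag{4.4}
$$

*Step 4: Conclusion.* By minimality and Lemma 3.4,

$$
\mathcal E_\alpha(u)\le I_\alpha(\deg u^+)+I_\alpha(\deg u^-)\le\mathcal E_\alpha(u^+)+\mathcal E_\alpha(u^-).
$$

Insert this into (3.5) and integrate over $\mathcal G$. With (4.3) and (4.4) we obtain

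$$
\alpha k^2\Big(\frac12-\frac{C_A}\Lambda-C_A\Lambda^2k^{-1/6}\Big)\le C\ell Ak+C(\ell^{-1}+m^2\ell)\|u-\mathbf 1\|_2^2 .
$$

Choose first $\Lambda$ and then $k_0$, depending only on $A$, so that the bracket is at least $1/4$. ∎

*Proof of Theorem 2.1 for $m>0$.* Let $u$ be a minimizer of degree $k$. By symmetry we may assume $k\ge1$. Take $A:=240+4m^2+4\max\{1,\alpha\}$. Lemma 3.4 gives $\mathcal E_0(u)\le Ak$, and hence $\|u-\mathbf 1\|_2^2\le Ak/m^2$.

By (4.1) with $\ell=1$, either $k<k_0(A)$ or $\alpha k\le CA(1+m^{-2})$. In both cases $k$ is bounded. For $\alpha\le1$ the constant $A$ depends only on $m$, and both alternatives give $k\le C_m/\alpha$. ∎

### 4.2 Massless pions

In this subsection $m=0$, the coupling $\alpha>0$ is fixed, and constants may depend on $\alpha$. To use (4.1) we need $\|u-\mathbf 1\|_2^2=o(k^3)$. The Euler–Lagrange equation reduces this to an $L^6$ estimate.

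**Lemma 4.2.** *If $u$ attains $I_\alpha(k)$ with $k\ge1$, then $u-\mathbf 1\in L^2$ and*

$$
\|u-\mathbf 1\|_2^2\le Ck\,\|u-\mathbf 1\|_6^4+Ck^{5/2}.
$$

The Sobolev inequality gives $\|u-\mathbf 1\|_6^2\le Ck$. Minimality improves this bound.

**Lemma 4.3.** *If $u_j$ attains $I_\alpha(k_j)$ and $k_j\to\infty$, then $\|u_j-\mathbf 1\|_6^2=o(k_j)$.*

*Proof of Lemma 4.2.* Fix $a\in\{1,2,3\}$, and let $S$ generate the rotations in the $(0,a)$-plane of $\mathbb R^4$, so that $Su\cdot\partial_iu=u_0\partial_iu_a-u_a\partial_iu_0$.

For $\phi\in C_c^\infty(\mathbb R^3)$, the gradient of $e^{s\phi S}u$ is, up to a rotation of the target, $\nabla u+s\,Su\otimes\nabla\phi$. The perturbation has rank one, so all minors are affine in $s$. Thus $e^{s\phi S}u\in\mathcal A$, and its baryon density is

$$\rho_u+s\,b\cdot\nabla\phi,\qquad\text{where } |b|\le C|\nabla u\wedge\nabla u|.$$

Its degree is an integer that is affine in $s$, and so is constant. Differentiating the energy at $s=0$ gives

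$$
\operatorname{div}\big(u_0\nabla u_a-u_a\nabla u_0+h\big)=0,\qquad |h|\le C|\nabla u|\,|\nabla u\wedge\nabla u|+\alpha|b|\,\big(|\rho_u|*|x|^{-1}\big).
$$

Since $\|b\|_1+\|b\|_2^2\le Ck$, we have $\|b\|_{6/5}\le Ck^{5/6}$. By (2.2), $\|h\|_1\le Ck^{5/3}$.

Put $g:=(u_0-1)\nabla u_a-u_a\nabla u_0$, so that $-\Delta u_a=\operatorname{div}(g+h)$. The identity $1-u_0=\frac12|u-\mathbf 1|^2$ gives $|g|\le C|u-\mathbf 1|^2|\nabla u|$. Hence

$$\|g\|_{6/5}\le Ck^{1/2}\|u-\mathbf 1\|_6^2.$$

Let $f_1$ and $f_2$ be the convolutions of $g$ and $h$ with the gradient of the Newtonian kernel. The Hardy–Littlewood–Sobolev inequality and its weak-type endpoint give

$$
\|f_1\|_2\le C\|g\|_{6/5},\qquad |\{|f_2|>\lambda\}|\le C(\|h\|_1/\lambda)^{3/2}.
$$

The function $u_a-f_1-f_2$ is harmonic, and its averages over large balls tend to zero, so it vanishes. Since $|u_a|\le1$, we obtain

$$
\int u_a^2\le2\int f_1^2+2\int\min\{1,f_2^2\}\le Ck\|u-\mathbf 1\|_6^4+Ck^{5/2}.
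$$

The claim follows from $|u-\mathbf 1|^2\le2\sum_{a=1}^3u_a^2+|u-\mathbf 1|^6$ and $\|u-\mathbf 1\|_6^2\le Ck$. ∎

*Proof of Lemma 4.3.* *Step 1: A profile at scale $k_j$.* Let $U_j(x):=u_j(k_jx)$. By Lemmas 3.4 and 4.2, $U_j-\mathbf 1$ is bounded in $H^1\cap L^\infty$. We must show that it tends to zero in $L^6$.

Suppose it does not. Then it does not tend to zero in $L^4$ either. By Lions' vanishing lemma [15], after translating and passing to a subsequence, $U_j-\mathbf 1$ converges weakly in $H^1$ and almost everywhere to some $U-\mathbf 1\neq0$.

For a map $u$ into the unit quaternions, let $R(u)$ be the $3\times3$ matrix with columns $\partial_iu\,\bar u\in\operatorname{Im}\mathbb H\cong\mathbb R^3$. Then

$$
W(\nabla u)=|R(u)|^2+|\operatorname{cof}R(u)|^2,\qquad 2\pi^2\rho_u=\det R(u).
$$

For a second such map $V$, the matrix $R(\bar Vu)$ is a rotation of $R(u)-R(V)$. We have $R(U_j)\rightharpoonup R(U)\ne0$ in $L^2$.

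We claim that there is a Lipschitz map $V:\mathbb R^3\to\mathbb S^3$, equal to $\mathbf 1$ outside a compact set, with

$$
\eta:=\|R(U)\|_2^2-\|R(U)-R(V)\|_2^2>0.
$$

This follows from the standard density argument [1, 8]. Approximate $U$ in $H^1$ by maps $\tilde U\in\mathbf 1+C_c^\infty(\mathbb R^3;\mathbb R^4)$. Each $\tilde U$ omits almost every $p\in B_{1/4}\subset\mathbb R^4$. Push its values in $B_{1/2}$ radially from $p$ onto $\partial B_{1/2}$, and normalize. By averaging over $p$, this can be done so that the Dirichlet energy on $\{|\tilde U|<1/2\}$ grows by at most a fixed factor. That energy tends to zero as $\tilde U\to U$. The normalized maps therefore converge to $U$ in $H^1$, which proves the claim.

*Step 2: Removing the profile.* Write $k=k_j$, $V_j:=V(\cdot/k)$ and $u_j':=\bar V_ju_j$. Constants may now depend on $V$. The matrix $B:=R(V_j)$ satisfies $|B|\le C/k$ and is supported in a set of measure at most $Ck^3$. With $R:=R(u_j)$, scaling and weak convergence give

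$$
\int\big(|R-B|^2-|R|^2\big)=k\int\big(|R(V)|^2-2R(V):R(U_j)\big)=-\eta k+o(k).
$$

Next,

$$\|\operatorname{cof}(R-B)-\operatorname{cof}R\|_2\le C\big\||B||R|+|B|^2\big\|_2\le Ck^{-1/2},$$

so the quartic term changes by $O(1)$. Finally,

$$
|\rho_{u_j'}-\rho_{u_j}|\le C\big(|B||\operatorname{cof}R|+|B|^2|R|+|B|^3\big).
$$

Since $\|R\|_2^2+\|\operatorname{cof}R\|_1+\|\operatorname{cof}R\|_2^2\le Ck$, Hölder's inequality shows that the right-hand side is bounded in both $L^1$ and $L^{6/5}$. Hence $u_j'\in\mathcal A$ and $|\deg u_j'-k|\le C$, and by (2.2) the Coulomb energy changes by $O(k^{5/6})$. Lemma 3.4 now yields

$$
I_\alpha(k)\le\mathcal E_\alpha(u_j')+C\le I_\alpha(k)-\eta k+o(k),
$$

which is false for large $j$. ∎

*Proof of Theorem 2.1 for $m=0$.* Suppose that there are minimizers $u_j$ of degrees $k_j\to\infty$. Lemmas 4.2 and 4.3 give $\|u_j-\mathbf 1\|_2^2=o(k_j^3)$. Fix $\theta\in(0,1)$ and apply (4.1) with $A$ from Lemma 3.4 and $\ell=\theta k_j$. Dividing by $k_j^2$ and letting $j\to\infty$ gives $\alpha\le CA\theta$. This is false for small $\theta$. ∎

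## 5 Existence of minimizers

From now on $m>0$. Call $k\ne0$ *indecomposable* if

$$I_\alpha(k)<I_\alpha(l)+I_\alpha(k-l)\qquad\text{for all } l\notin\{0,k\}.$$

As in the problem without Coulomb energy [2, 14], this condition gives compactness. Proposition 3.3 allows a direct proof.

**Proposition 5.1.** *If $k$ is indecomposable, then $I_\alpha(k)$ is attained.*

*Proof of Proposition 5.1.* Since $I_\alpha(l)\ge12\pi^2|l|$, there is $\gamma>0$ such that

$$
I_\alpha(l)+I_\alpha(k-l)\ge I_\alpha(k)+\gamma\qquad\text{for all }l\notin\{0,k\}. \tag{5.1}
$$

Let $u_j$ be a minimizing sequence. Translate $u_j$ so that each coordinate plane divides $\mathcal E_0(u_j)$ into two equal parts. Each part is at least $6\pi^2$.

*Step 1: Tightness.* By Fubini's theorem, $\int|D(\rho_t^+,\rho_t^-)|\,dt\le\|\rho_{u_j}\|_1^2$. Since $m>0$, the integral over $\mathbb R$ of

$$F(t)+G(t)+|D(\rho_t^+,\rho_t^-)|$$

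is therefore bounded uniformly in $j$. For $L\ge1$, choose a level $t_j\in(0,L)$ at which this quantity is $O(1/L)$ and Proposition 3.3 applies with $\ell=1$. By (2.2), (3.4) and (3.5),

$$
\mathcal E_\alpha(u_j^+)+\mathcal E_\alpha(u_j^-)\le\mathcal E_\alpha(u_j)+ML^{-5/6},
$$

with $M$ independent of $j$ and $L$.

If $L$ and $j$ are large, (5.1) forces one of the two pieces to have degree $k$. The other piece then has energy at most $o(1)+ML^{-5/6}$. This must be $u_j^+$, because $\mathcal E_0(u_j^-)\ge6\pi^2$. The same argument applies in the other five coordinate directions. So the part of $\mathcal E_0(u_j)$ outside $[-L,L]^3$ is at most $o(1)+6ML^{-5/6}$.

*Step 2: Convergence.* Along a subsequence, $u_j-\mathbf 1\rightharpoonup u-\mathbf 1$ in $H^1$ and $u_j\to u$ almost everywhere. We write components as superscripts in this step.

The forms $du_j^b\wedge du_j^c=d(u_j^b\,du_j^c)$ converge in distributions, and hence weakly in $L^2$. They are closed, so

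$$du_j^a\wedge du_j^b\wedge du_j^c=d(u_j^a\,du_j^b\wedge du_j^c).$$

The $3\times3$ minors therefore converge in distributions too, and hence weakly in $L^{4/3}$. It follows that $\rho_{u_j}\rightharpoonup\rho_u$ in $L^{4/3}$ and in $L^{6/5}$.

Step 1 and (2.1) now give $\deg u=k$. Each term of $\mathcal E_\alpha$ is a nonnegative continuous quadratic form in a weakly convergent quantity, so $\mathcal E_\alpha(u)\le I_\alpha(k)$. ∎

*Proof of Theorem 2.2.* If $k\ne0$ is not indecomposable, Lemma 3.4 gives $I_\alpha(k)=I_\alpha(l)+I_\alpha(k-l)$ with both degrees nonzero. We repeat this splitting as long as possible. The process stops, because each nonzero degree costs at least $12\pi^2$. Proposition 5.1 then gives part 1.

By part 1, $I_\alpha(k)/|k|\ge\min_iI_\alpha(k_i)/|k_i|$. The infimum of $I_\alpha(k)/|k|$ may therefore be taken over the attained degrees. These are finite in number by Theorem 2.1, which proves part 2.

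If $l\notin\{0,1\}$, then $|l|+|1-l|\ge3$, so $I_\alpha(l)+I_\alpha(1-l)\ge36\pi^2>355$. For $m^2+\alpha\le28$, Lemma 3.4 gives $I_\alpha(1)\le352$. Thus the degree one is indecomposable, and part 3 follows. ∎

## 6 The energy per baryon

In this section constants may depend on $m>0$. We first show that the optimal energy per baryon is nearly achieved in a cube of moderate size.

**Lemma 6.1.** *There is $C_1$ such that for every $L\ge1$ there is $u\in\mathcal A$ of degree $l$ with*

$$
1\le l\le C_1L^3,\qquad \mathcal E_0(u)\le(\mu_0+C_1/L)\,l .
$$

*Proof of Lemma 6.1.* Start with a map $u$ of positive degree such that $\mathcal E_0(u)\le(\mu_0+1/L)\deg u$. By averaging, there is $t\in(0,L)$ such that the construction of Proposition 3.3 applies at all the levels $t+iL$, $i\in\mathbb Z$, and

$$
\sum_i(F+G)(t+iL)\le C\mathcal E_0(u)/L.
$$

Close off each slab between consecutive levels by caps of thickness one. The energies of the resulting maps add up to at most $(1+C/L)\mathcal E_0(u)$. Their degrees add up to $\deg u$, since the charges of the caps cancel in pairs and the series converges absolutely by (2.1). So one of these maps has nonzero degree and a ratio $\mathcal E_0/|\deg|$ at most $1+C/L$ times that of $u$.

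Repeat the procedure with this map in the other two coordinate directions. By (2.3), a cap equals $\mathbf 1$ over every point at which its trace does. After a reflection if necessary, we obtain a map $u$ of degree $l\ge1$ that equals $\mathbf 1$ outside a cube of side $L+2$ and satisfies

$$
\mathcal E_0(u)\le(1+C/L)^3(\mu_0+1/L)\,l\le(\mu_0+C'/L)\,l.
$$

Hölder's inequality and (2.1) give $l\le CL^{3/4}\mathcal E_0(u)^{3/4}\le CL^{3/4}l^{3/4}$. Hence $l\le CL^3$. ∎

*Proof of Theorem 2.3.* Both lower bounds follow from the definitions.

Let $s(k):=I_0(k)-\mu_0k$. For $k\ge2C_1$, apply Lemma 6.1 with $L=(k/2C_1)^{1/3}$, so that $l\le k/2$. Write $k=nl+k'$ with $0\le k'<l$. Subadditivity gives

$$
s(k)\le C_1k/L+s(k')\le Ck^{2/3}+s(k'),\qquad k'<k/2.
$$

Since $s$ is bounded on $[0,2C_1)$, iteration yields $s(k)\le Ck^{2/3}$.

For the bound on $\mu_\alpha$, apply Lemma 6.1 with $L=\alpha^{-1/3}$. By (2.2),

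$$\alpha D(\rho_u,\rho_u)\le C\alpha l^{5/3}\le C\alpha L^2l.$$

Therefore $\mu_\alpha\le\mathcal E_\alpha(u)/l\le\mu_0+C\alpha^{1/3}$. ∎
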